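\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title[Uniqueness of hyperelastic parameters]{A short proof of uniqueness for hyperelastic parameters in a non-trapping medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uhlmann and Zhai showed that, for non-trapping wavespeeds, boundary measurements for the quadratically nonlinear isotropic elastic wave equation determine five of its six parameters, and determine the sixth wherever $\mu^2/\rho$ is not locally constant. We give a short proof of their theorem. It needs no analysis of reflected waves, no rigidity theorem for lens or broken scattering data, and no interior uniqueness result for the linear equation.
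\end{abstract}
\maketitle

\section{Introduction}

Let an isotropic hyperelastic body occupy a bounded domain $\Omega\subset\R^3$ with smooth boundary. Its density $\rho$, Lam\'e parameters $\lambda,\mu$ and nonlinear parameters $\sA,\sB,\sC$ are real functions in $C^\infty(\Ob)$, with
\begin{equation}\label{pos}
\rho>0,\qquad \mu>0,\qquad 3\lambda+2\mu>0 .
\end{equation}
For a displacement gradient $G=\nabla u=(\partial_ju_i)$, the linearized strain and stress are
\[
\varepsilon=\tfrac12(G+G^T),\qquad L(G)=\lambda(\tr G)I+\mu(G+G^T).
\]
Write $A:B=\sum A_{ij}B_{ij}$. Up to cubic terms the stored energy is
\[
W(G)=\tfrac12L(G):(G+G^TG)+\tfrac{\sA}{3}\tr(\varepsilon^3)+\sB\tr(\varepsilon)\tr(\varepsilon^2)+\tfrac{\sC}{3}(\tr\varepsilon)^3,
\]
and the stress $\sigma=\partial W/\partial G$ is
\[
\sigma(G)=L(G+\tfrac12G^TG)+GL(G)+\sA\varepsilon^2+\sB\big(2(\tr\varepsilon)\varepsilon+\tr(\varepsilon^2)I\big)+\sC(\tr\varepsilon)^2I .
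\]
For $f\in C_c^\infty((0,T)\times\partial\Omega)$ small in $C^m$, with $m$ large, the problem
\begin{equation}\label{ibvp}
\begin{cases}
\rho\,\partial_t^2u-\dv\sigma(\nabla u)=0&\text{in }(0,T)\times\Omega,\\
u=f&\text{on }(0,T)\times\partial\Omega,\\
u=\partial_tu=0&\text{at }t=0
\end{cases}
\end{equation}
is well posed \cite{dHUW}. The measurements are given by the displacement-to-traction map $\Lambda f=\sigma(\nabla u)\nu|_{(0,T)\times\partial\Omega}$, where $\nu$ is the outer unit normal.

The linear part of the equation,
\[
\cP u=\rho\,\partial_t^2u-\dv L(\nabla u),
\]
carries $P$-waves of speed $c_P=\sqrt{(\lambda+2\mu)/\rho}$ and $S$-waves of speed $c_S=\sqrt{\mu/\rho}<c_P$. They follow the geodesics of the metrics $g_\bullet=c_\bullet^{-2}\dd x^2$, $\bullet=P,S$. One calls $(\Omega,g_\bullet)$ \emph{non-trapping} if every unit speed geodesic starting in $\Omega$ reaches $\partial\Omega$, and $\diam(\Omega,g_\bullet)$ is the supremum of the times this takes. The boundary is \emph{convex} if its second fundamental form is nonnegative.

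We prove the following theorem. Objects that belong to a second medium in $\Omega$, also subject to \eqref{pos}, carry a tilde.

\begin{theorem}\label{main}
Let $(\Omega,g_S)$ be non-trapping with convex boundary, let $T>2\diam(\Omega,g_S)$, and let $\lambda+3\mu+\sA+2\sB$ have no zeros in $\Ob$. If $\Lambda f=\wt\Lambda f$ for all small $f$, then
\[
(\lambda,\mu,\rho,\sA,\sB)=(\wt\lambda,\wt\mu,\wt\rho,\wt\sA,\wt\sB)\quad\text{in }\Ob,
\]
and $\sC=\wt\sC$ in $\overline{\{\nabla(\mu^2/\rho)\neq0\}}$.
\end{theorem}

This is the theorem of Uhlmann and Zhai \cite[Theorem 1]{UZ26}. They place the geometric hypotheses on $g_P$ as well, which we shall not need. Their proof follows Gaussian beams through reflection and mode conversion at the boundary, cancels the reflections by scattering control, and recovers the lens relations. It then extracts part of the broken scattering relation of $g_P$, and adapts the rigidity theorem of \cite{KLU10} to these partial data.

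Earlier results on the nonlinear problem \cite{dHUW,UZ21,UZ24} belong to the line of work begun in \cite{KLU18}. They take the wavespeeds from the linear theory \cite{Ra2,SUV17}, and so require simplicity or a convex foliation. Since \cite{UZ26} appeared, Diao, Dong, Durdiev and Zhou \cite{DDDZ} have shown in a preprint that, for large $T$, the linearized map determines $\lambda,\mu,\rho$ with no geometric assumption. For these three parameters their result is stronger than Theorem \ref{main}. Its proof is long: unique continuation reduces the question to an elastic Calder\'on problem, which is solved by extending the complex geometrical optics method of the static case \cite{DD,OAI}. It does not concern $\sA,\sB,\sC$, and we do not use it.

Our proof is shorter for three reasons. First, we send the same beam into both media from outside $\Omega$. The two waves then have the same boundary values, and nothing is reflected. Second, we compare the $P$-wavespeeds only near an outermost point of the set where they differ. There the implicit function theorem takes the place of broken scattering rigidity. Third, the $S$-wavespeed is read off from the resonance condition at a single point.

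Several ideas are borrowed. The integral identity and its evaluation on Gaussian beams come from \cite{UZ21}. The types of interacting waves, and the use of minimizing rays to isolate one interaction point, follow \cite{UZ24,UZ26}, and the interaction coefficients are classical \cite{JK}. The recovery of $\sC$ from the divergence of an $S$-wave is the argument of \cite{UZ26} (see also \cite{Yi}), with a shorter computation. Extending two media in the same way is a standard device \cite{Ra2,SUV17}, and so is layer stripping \cite{SUV16}. The passage from intersecting rays to distance functions is the theme of \cite{KLU10}, and conformal rigidity is used as in \cite{Li,UZ26}. No result of \cite{UZ26} is assumed. Apart from textbook facts on linear hyperbolic equations and Riemannian geometry, we quote three things: the linearization of $\Lambda$, Rachele's boundary determination theorem, and the existence of scalar Gaussian beam phases.

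Section \ref{s:lin} contains the integral identity, Section \ref{s:beam} the beams, and Section \ref{s:int} their interaction. Sections \ref{s:P} and \ref{s:S} treat the two wavespeeds, Section \ref{s:rho} treats $\rho,\sA,\sB$, and Section \ref{s:C} treats $\sC$. The hypotheses of Theorem \ref{main} are in force throughout. We translate time so that it runs over $I_T=[-T/2,T/2]$. All dot products are bilinear.

\section{Linearization of the boundary map}\label{s:lin}

The third derivative of $W$ is the symmetric trilinear form
\begin{equation}\label{G}
\begin{split}
\cG(G_1,G_2,G_3)={}&\sum_{\rm cyclic}\Big(L(G_1):G_2^TG_3+2\sB\tr(\varepsilon_1)\tr(\varepsilon_2\varepsilon_3)\Big)\\
&+2\sA\tr(\varepsilon_1\varepsilon_2\varepsilon_3)+2\sC\tr(\varepsilon_1)\tr(\varepsilon_2)\tr(\varepsilon_3).
\end{split}
\end{equation}

\begin{proposition}[{\cite[Section 2]{UZ21}}]\label{p:id}
The Dirichlet-to-Neumann maps of $\cP$ and $\wt\cP$ agree. Furthermore, let $u_1,u_2,u_3$ be smooth solutions of $\cP u=0$ on $I_T\times\Ob$, the first two vanishing near $t=-T/2$ and the third near $t=T/2$. Let $\wt u_j$ be solutions of the same kind for $\wt\cP$, with $\wt u_j=u_j$ on $I_T\times\partial\Omega$. Then
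\begin{equation}\label{id}
\int_{I_T\times\Omega}\cG(\nabla u_1,\nabla u_2,\nabla u_3)=\int_{I_T\times\Omega}\wt\cG(\nabla\wt u_1,\nabla\wt u_2,\nabla\wt u_3).
\end{equation}
\end{proposition}

We recall the derivation. By multilinearity the $u_j$ may be taken real. Solve \eqref{ibvp} with the boundary values of $\epsilon_1u_1+\epsilon_2u_2$. By causality it does not matter that these fail to vanish near $t=T/2$. One derivative at $\epsilon=0$ gives the first assertion. The mixed derivative $w=\partial_{\epsilon_1}\partial_{\epsilon_2}u|_{\epsilon=0}$ has zero initial and boundary values and solves $\cP w=\dv N$, where $N:G=\cG(\nabla u_1,\nabla u_2,G)$. Pairing this equation with $u_3$ turns the left side of \eqref{id} into
\[
\int_{I_T\times\partial\Omega}u_3\cdot(L(\nabla w)+N)\nu ,
\]
and $(L(\nabla w)+N)\nu$ is the mixed derivative of the measured traction.

\begin{proposition}[{Rachele \cite[Theorem 1]{Ra1}}]
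If the Dirichlet-to-Neumann maps of $\cP$ and $\wt\cP$ agree on a time interval of positive length, then $\lambda-\wt\lambda$, $\mu-\wt\mu$ and $\rho-\wt\rho$ vanish to infinite order on $\partial\Omega$.
\end{proposition}

We may therefore extend $\lambda,\mu,\rho$ and $\wt\lambda,\wt\mu,\wt\rho$ smoothly to $\R^3$, keeping \eqref{pos}, so that the two extensions agree outside $\Omega$ and are constant near infinity. All four metrics are then complete.

\begin{lemma}\label{l:ext}
Let $|t_0|<T/2$. Suppose that $\cP U=0$ and $\wt\cP\wt U=0$ on $I_T\times\R^3$, and that $U,\wt U$ have the same Cauchy data at $t_0$, belonging to $C_c^\infty(\R^3\setminus\Ob)$. Then $U=\wt U$ on $I_T\times(\R^3\setminus\Omega)$.
\end{lemma}

\begin{proof}
By finite speed of propagation, $U$ vanishes on $\Ob$ for $t$ near $t_0$. For $t\ge t_0$, replace $U$ inside $\Omega$ by the solution of $\wt\cP u=0$ with the same boundary values and zero Cauchy data at $t_0$. The displacement does not jump across $\partial\Omega$, and by Proposition \ref{p:id} neither does the traction. So the new function is a finite energy solution for $\wt\cP$ in all of $\R^3$, and by uniqueness it is $\wt U$. For $t\le t_0$, apply this to $U(-t,x)$ and $\wt U(-t,x)$.
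\end{proof}

\section{Gaussian beams in the two media}\label{s:beam}

A \emph{ray} of type $\bullet=P,S$ is a unit speed geodesic $\gamma:I_T\to\R^3$ of $g_\bullet$. With $c=c_\bullet$, its \emph{slowness} is $p=c^{-2}\dot\gamma$, a vector of Euclidean length $1/c$. A \emph{polarization} is a vector parallel to $p$ for type $P$, and orthogonal to $p$ for type $S$. Put $\vartheta=\{(t,\gamma(t))\}$, and let $\equiv$ denote equality to infinite order on $\vartheta$.

We use the standard scalar phase function; see \cite{Ral} or \cite[Section 2.4]{KKL}. Given a real frequency $\omega\ne0$ and a time $t_0$, there is a smooth complex function $\varphi$ near $\vartheta$ such that
\begin{equation}\label{phase}
\begin{gathered}
\varphi_t^2\equiv c^2\,\nabla\varphi\cdot\nabla\varphi,\qquad \operatorname{Im}\varphi\ge C^{-1}|x-\gamma(t)|^2,\\
\varphi=0\quad\text{and}\quad(\varphi_t,\nabla\varphi)=\omega(-1,p)\quad\text{on }\vartheta .
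\end{gathered}
\end{equation}
Its Taylor coefficients on $\vartheta$ solve ordinary differential equations, with initial values those of $\varphi(t_0,x)=\omega p(t_0)\cdot(x-\gamma(t_0))+\ii|x-\gamma(t_0)|^2$. The sign of $\omega$ is changed by passing to $-\overline\varphi$.

Write $\xi=\nabla\varphi$. Let $\Pi$ be the projection $\xi\otimes\xi/(\xi\cdot\xi)$ for type $P$, and the complementary projection for type $S$. A \emph{beam} along $\gamma$ is a family
\[
v=e^{\ii\varphi/h}a,\qquad a\sim a_0+ha_1+\cdots\ \text{ in }C^\infty\text{ as }h\to0^+,\qquad a_0=\Pi a_0,
\]
supported in a fixed thin tube around $\vartheta$, such that $\cP v=O(h^\infty)$ with all derivatives.

Suppose that $|t_0|<T/2$ and $\gamma(t_0)\notin\Ob$. The \emph{companion} of $\gamma$ launched at $t_0$ is the ray $\wt\gamma$ of the same type in the second medium that coincides with $\gamma$ near $t_0$.

\begin{lemma}\label{l:beam}
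Given $\omega\neq0$ and a polarization $\alpha$ at $t=0$, there are beams $v$ along $\gamma$ and $\wt v$ along $\wt\gamma$, of frequency $\omega$, such that $a_0(0,\gamma(0))=\alpha$ and, for $t$ near $t_0$, the two beams are equal and supported outside $\Ob$. If the media have the same wavespeeds, one can take $\wt\varphi=\varphi$ and $\wt a_0=(\rho/\wt\rho)^{1/2}a_0$.
\end{lemma}

\begin{proof}
We have $e^{-\ii\varphi/h}\cP(e^{\ii\varphi/h}a)=h^{-2}Ea+\ii h^{-1}\cT a+\cP a$, where
\begin{align*}
Ea&=L(a\otimes\xi)\xi-\rho\varphi_t^2a,\\
\cT a&=2\rho\varphi_ta_t+\rho\varphi_{tt}a-L(\nabla a)\xi-\dv L(a\otimes\xi).
\end{align*}
By \eqref{phase}, $E\equiv\theta(I-\Pi)$ with $\theta=\pm(\lambda+\mu)\xi\cdot\xi\ne0$. If $b=\Pi b$, then for either type and any vector $\eta$,
\begin{equation}\label{alg}
\Pi L(b\otimes\eta)\xi=\Pi L(b\otimes\xi)\eta=\rho c^2(\xi\cdot\eta)\,b .
\end{equation}
Hence, for a scalar function $f$,
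\begin{equation}\label{transp}
\Pi\cT(fb)=2\rho(Xf)\,b+f\,\Pi\cT b,\qquad X=\varphi_t\partial_t-c^2\xi\cdot\nabla .
\end{equation}
On $\vartheta$ the field $X=-\omega(\partial_t+\dot\gamma\cdot\nabla)$ is nonzero and tangent to $\vartheta$. Express $b$ in a frame of the range of $\Pi$ and expand in powers of $x-\gamma(t)$. By \eqref{transp}, an equation $\Pi\cT b\equiv\Pi R$ becomes a linear ordinary differential equation for the terms of each degree, with a source that involves only $R$ and lower degrees. By Borel's lemma it has a solution $b=\Pi b$, and the Taylor series of $b$ can be prescribed at any one time.

Put $R_k=\ii\cT a_{k-1}+\cP a_{k-2}$, with $a_{-1}=a_{-2}=0$. We need $Ea_k+R_k\equiv0$ for all $k\ge0$. Suppose that $\Pi R_k\equiv0$, which holds for $k=0$. Then $a_k=b_k-\theta^{-1}(I-\Pi)R_k$ is a solution for any $b_k=\Pi b_k$, and by the last paragraph we can choose $b_k$ so that $\Pi R_{k+1}\equiv0$. We may also require $b_0(0,\gamma(0))=\alpha$. Sum the series asymptotically and cut off near $\vartheta$. This gives a beam, since $e^{\ii\varphi/h}R=O(h^\infty)$ whenever $R\equiv0$.

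Construct $\wt v$ from the same initial values at $t_0$. The media agree near $\gamma(t_0)$, so the Taylor series of the phases and amplitudes agree for $t$ near $t_0$. Patching with a cutoff in $t$, we may take the functions themselves to agree there.

If the wavespeeds agree, then $\wt\gamma=\gamma$ and we take $\wt\varphi=\varphi$. With $m=(\wt\rho/\rho)^{1/2}$ we have $\wt L=m^2L$, and so $\wt\cT b=m^2\cT b-L(b\otimes\xi)\nabla(m^2)$. For $b=\Pi b$, \eqref{alg} and \eqref{transp} give $\Pi\wt\cT b=m\,\Pi\cT(mb)$. Since $m=1$ outside $\Omega$, we may take $\wt a_0=a_0/m$.
\end{proof}

\section{Interaction of three beams}\label{s:int}

\subsection{Choice of the rays}
The geometric hypotheses are used only in the following lemma.

\begin{lemma}\label{l:exit}
An $S$-ray with $\gamma(0)\in\Omega$ lies outside $\Ob$ at some time in $(0,T/2)$, and at some time in $(-T/2,0)$.
\end{lemma}

\begin{proof}
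By symmetry consider $t>0$. The ray first meets $\partial\Omega$ at a time $\tau<T/2$, and it suffices to show that it does so transversally. Let $\beta(t)$ be the $g_S$-distance from $\gamma(t)$ to $\partial\Omega$, for $t\le\tau$ close to $\tau$. By convexity the Hessian of the distance to the boundary is nonpositive on $\partial\Omega$, so $\beta''\le C\beta$. If $\beta'(\tau)=0$, then $0\le\beta(t)\le C\int_t^\tau(s-t)\beta(s)\,\dd s$. By Gronwall's inequality $\beta$ vanishes before $\tau$, a contradiction.
\end{proof}

Call a geodesic segment of a complete metric \emph{direct} if it is still minimizing when slightly prolonged, that is, if it ends before the cut point. We use the basic properties of the cut locus \cite[Chapter 13]{dC}. A direct segment is the only shortest path between its end points. Its subsegments, its reverse and all nearby segments are direct. Its end points are not conjugate, and the distance function is smooth near this pair of points.

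Fix $x\in\Omega$ and put $q=(0,x)$. The rays with $\gamma(0)=x$ are labelled by their slownesses at $t=0$. These form two concentric spheres $\Sigma_\bullet=\{|p|=1/c_\bullet(x)\}$, and $\Sigma_P$ lies inside $\Sigma_S$. Call $p\in\Sigma_\bullet$ \emph{direct} if its ray has a direct segment $\gamma|_{[0,\ell]}$ with $\ell<T/2$ and $\gamma(\ell)\notin\Ob$. The direct slownesses form an open subset of each sphere. This subset is not empty: by Lemma \ref{l:exit} and $g_P<g_S$, some point outside $\Ob$ has $g_\bullet$-distance less than $T/2$ from $x$, and a shortest path to it, stopped slightly early, is direct.

A triple $p_1\in\Sigma_P$, $p_2\in\Sigma_S$, $p_3\in\Sigma_P\cup\Sigma_S$ is \emph{admissible} if the three points are distinct and lie on a line, and $-p_1$ and $p_3$ are direct. Any distinct $p_1,p_3$ with the last property can be completed to such a triple, because every line through $p_1$ meets $\Sigma_S$ twice. Collinearity gives nonzero real numbers $\omega_j$ satisfying the resonance condition
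\begin{equation}\label{res}
\omega_1+\omega_2+\omega_3=0,\qquad\omega_1p_1+\omega_2p_2+\omega_3p_3=0 .
\end{equation}

Let $\gamma_j$ be the rays of an admissible triple. Choose times $t_1,t_2\in(-T/2,0)$ and $t_3\in(0,T/2)$ such that $\gamma_j(t_j)\notin\Ob$ and the segments $\gamma_1|_{[t_1,0]}$, $\gamma_3|_{[0,t_3]}$ are direct. Here $t_2$ is provided by Lemma \ref{l:exit}. Direct segments are unique shortest paths, and an $S$-ray has $g_P$-speed less than one. So $\gamma_2(t)\ne\gamma_1(t)$ for $t_1\le t<0$, and $\gamma_2(t)\neq\gamma_3(t)$ for $0<t\le t_3$. Thus
\begin{equation}\label{once}
\gamma_1(t)=\gamma_2(t)=\gamma_3(t),\quad t_1\le t\le t_3\qquad\Longleftrightarrow\qquad t=0 .
\end{equation}

\subsection{Comparison of the two media}
Let $\wt\gamma_j$ be the companion of $\gamma_j$ launched at $t_j$. Given polarizations $\alpha_j$ for $p_j$, put
\[
Q=\cG(\alpha_1\otimes p_1,\alpha_2\otimes p_2,\alpha_3\otimes p_3),
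\]
with the parameters evaluated at $x$. Let $\wt Q$ be the value of $\wt\cG$ on the same matrices.

\begin{proposition}\label{p:int}
For an admissible triple the following hold.
\begin{enumerate}
\item If $Q\ne0$, then $\wt\gamma_1(s)=\wt\gamma_2(s)=\wt\gamma_3(s)$ for some $s\in[t_1,t_3]$.
\item If $Q\ne0$ and the only such meeting is at time $0$ and at the point $x$, then the slownesses $\wt p_j$ of the companions there satisfy $\sum\omega_j\wt p_j=0$.
\item If the media have the same wavespeeds, then $\rho(x)^{-3/2}Q=\wt\rho(x)^{-3/2}\wt Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take beams $v_j,\wt v_j$ from Lemma \ref{l:beam}, with frequencies $\omega_j$ and polarizations $\alpha_j$. Let $U_j,\wt U_j$ be the exact solutions in $I_T\times\R^3$ with the common Cauchy data of these beams at $t_j$. By energy estimates they differ from the beams by $O(h^\infty)$ in $C^1$. They vanish on $\Ob$ for $t$ near $t_j$. Restrict them to $\Ob$, and replace them by zero for $t<t_j$ if $j=1,2$, and for $t>t_3$ if $j=3$. By Lemma \ref{l:ext}, Proposition \ref{p:id} applies to the resulting solutions $u_j,\wt u_j$. With $J=[\max(t_1,t_2),t_3]$ we obtain
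\begin{equation}\label{idb}
\int_{J\times\Omega}\cG(\nabla v_1,\nabla v_2,\nabla v_3)=\int_{J\times\Omega}\wt\cG(\nabla\wt v_1,\nabla\wt v_2,\nabla\wt v_3)+O(h^\infty).
\end{equation}

Let $\Phi=\varphi_1+\varphi_2+\varphi_3$. Then $\Phi(q)=0$ and $\dd\Phi(q)=\sum\omega_j(-1,p_j)$ is real. By \eqref{phase}, \eqref{once} and $\dot\gamma_1(0)\ne\dot\gamma_2(0)$, on the intersection of the three tubes with $J\times\Ob$ we have
\[
\operatorname{Im}\Phi(t,y)\ge C^{-1}\sum_j|y-\gamma_j(t)|^2\ge C_1^{-1}(t^2+|y-x|^2).
\]
Let $b$ be smooth and supported in the intersection of the tubes. Substituting $(t,y)=q+h^{1/2}\zeta$, and using dominated convergence and the Riemann--Lebesgue lemma, we get
\begin{equation}\label{lim}
\lim_{h\to0}h^{-2}\int_{J\times\Omega}e^{\ii\Phi/h}\big(b+O(h)\big)=
\begin{cases}\kappa\, b(q)&\text{if }\dd\Phi(q)=0,\\ 0&\text{if }\dd\Phi(q)\ne0,\end{cases}
\end{equation}
where $\kappa=\int_{\R^4}e^{\ii\Phi''(q)\zeta\cdot\zeta/2}\,\dd\zeta\ne0$ is a Gaussian integral. By \eqref{res} we are in the first case, so
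\begin{equation}\label{lead}
\lim_{h\to0}h\int_{J\times\Omega}\cG(\nabla v_1,\nabla v_2,\nabla v_3)=-\ii\kappa\,\omega_1\omega_2\omega_3\,Q .
\end{equation}

Let $Q\neq0$. If the companions do not meet, then $\operatorname{Im}\wt\Phi$ has a positive lower bound and the right side of \eqref{idb} is $O(h^\infty)$, contrary to \eqref{lead}. This proves (1). If they meet only at $q$, then the proof of \eqref{lim} applies to $\wt\Phi$, and \eqref{lead} forces $\dd\wt\Phi(q)=0$. This proves (2). In case (3) we have $\wt\Phi=\Phi$, and each leading amplitude is multiplied by $(\rho/\wt\rho)^{1/2}$. So \eqref{lead}, applied to both sides of \eqref{idb}, gives $Q=(\rho/\wt\rho)^{3/2}\wt Q$.
\end{proof}

\subsection{Two interaction coefficients}
Choose orthonormal coordinates in which $p_j=(r,s_j,0)$, where $r$ is the distance from the origin to the line of the triple.

\begin{lemma}
If $p_3\in\Sigma_P$ and $\alpha_1=p_1$, $\alpha_2=(s_2,-r,0)$, $\alpha_3=p_3$, then
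\begin{equation}\label{PSP}
c_P^2\,Q=2rs_2\,(p_1\cdot p_3)\,(\lambda+3\mu+\sA+2\sB).
\end{equation}
This is nonzero when $p_1$ and $p_3$ are neither parallel nor orthogonal. If $p_3\in\Sigma_S$ and $\alpha_1=p_1$, $\alpha_2=\alpha_3=(0,0,1)$, then
\begin{equation}\label{PSS}
c_P^2c_S^2\,Q=(\lambda+\sB)\big(2c_S^2r^2-1\big)+\big(2\mu+\tfrac12\sA\big)\big((c_P^2+c_S^2)r^2-1\big).
\end{equation}
\end{lemma}

\begin{proof}
For $G_j=\alpha_j\otimes p_j$ we have $L(G_i):G_j^TG_k=(\alpha_j\cdot\alpha_k)\,p_j\cdot L(G_i)p_k$. In both cases $\varepsilon_1=p_1\otimes p_1$ and $\tr\varepsilon_2=0$.

In the first case put $n_{ij}=p_i\cdot\varepsilon_2p_j$. Then \eqref{G} gives
\[
Q=(\lambda+2\sB)|p_1|^2(n_{11}+n_{33})+2(3\mu+\sA)(p_1\cdot p_3)\,n_{13}.
\]
Here $s_3=-s_1$, and the diagonal entries of $\varepsilon_2$ are $rs_2,-rs_2,0$. So $n_{11}+n_{33}=2rs_2(p_1\cdot p_3)$ and $n_{13}=rs_2|p_1|^2$, which proves \eqref{PSP}. We have $s_2\neq0$ because $|p_2|>|p_1|\geq r$, and $r\ne0$ unless $p_1,p_3$ are parallel.

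In the second case \eqref{G} gives
\[
Q=(\lambda+\sB)|p_1|^2(p_2\cdot p_3)+\big(2\mu+\tfrac12\sA\big)(p_1\cdot p_2)(p_1\cdot p_3).
\]
Now $s_3=-s_2$, so $p_2\cdot p_3=r^2-s_2^2$ and $(p_1\cdot p_2)(p_1\cdot p_3)=r^4-s_1^2s_2^2$. Inserting $s_1^2=c_P^{-2}-r^2$ and $s_2^2=c_S^{-2}-r^2$ proves \eqref{PSS}.
\end{proof}

\section{Determination of the pressure wavespeed}\label{s:P}

\begin{proposition}
$c_P=\wt c_P$.
\end{proposition}

\begin{proof}
Let $d,\wt d$ be the distance functions of $g_P,\wt g_P$ on $\R^3$. Suppose that $K=\operatorname{supp}(c_P-\wt c_P)\subset\Ob$ is not empty. Choose $x_0\in K$ so that $\ell_0=d(x_0,\partial\Omega)$ is minimal. Then $\ell_0<T/2$. Let $\gamma$ be a $P$-ray with $\gamma(0)=x_0$ that leaves $\Ob$ normally at time $\ell_0$. For small $\epsilon>0$, a path from $\gamma(\ell_0+2\epsilon)$ to $K$ has length at least $\ell_0+2\epsilon$ when it first meets $K$, and until then the two metrics agree along it. So $\gamma|_{[0,\ell_0+2\epsilon]}$ is minimizing for both metrics, and it meets $K$ only at $x_0$. Put $\ell=\ell_0+\epsilon<T/2$ and $z=\gamma(\ell)\notin\Ob$. Then $\gamma|_{[0,\ell]}$ is direct for both metrics.

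Below, $x$ and $y$ range over small balls around $x_0$ and $z$. Let $\gamma_{x,y}$ be the $P$-ray that is at $x$ at time $0$ and at $y$ at time $d(x,y)$. Let $\wt\gamma_{x,y}$ be its companion launched at time $d(x,y)$. Both depend smoothly on $(x,y)$, and $\wt\gamma_{x_0,z}=\gamma$ on $[0,\ell]$.

\smallskip
\emph{Step 1: the companions meet.} We claim that
\begin{equation}\label{meet}
\wt\gamma_{x,y}(-s)=\wt\gamma_{x,z}(s)\qquad\text{for some }s\in[-d(x,y),d(x,z)].
\end{equation}
If $x\notin\Omega$, then $\ell_0=0$ and, by transversality, the segments from $x$ to $y$ and to $z$ stay outside $\Omega$. So $s=0$ will do. If $\gamma_{x,y}=\gamma_{x,z}$, then the two companions coincide, and again $s=0$ will do. In the remaining case take $\gamma_1(t)=\gamma_{x,y}(-t)$ and $\gamma_3=\gamma_{x,z}$, with $t_1=-d(x,y)$ and $t_3=d(x,z)$. Their slownesses at $x$ belong to an admissible triple, and are nearly but not exactly opposite. So $Q\ne0$ in \eqref{PSP}, and Proposition \ref{p:int}(1) gives \eqref{meet}.

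Any $s$ in \eqref{meet} tends to $0$ as $(x,y)\to(x_0,z)$. Otherwise in the limit $\wt\gamma_{x_0,z}(-s_0)=\wt\gamma_{x_0,z}(s_0)$ for some $s_0\in(0,\ell]$. There would then be two paths of $\wt g_P$-length $s_0$ from $x_0$ to $\gamma(s_0)$, although $\gamma|_{[0,s_0]}$ is direct.

\smallskip
\emph{Step 2: they meet at time zero.} The function
\[
H(s,x,y)=\wt d\big(\wt\gamma_{x,z}(s),y\big)-d(x,y)-s
\]
is smooth near $(0,x_0,z)$, and $H(s,x,z)=-2s$. By the implicit function theorem its zeros near this point form a smooth graph $s=\psi(x,y)$, with $\psi(x,z)=0$.

Take $s$ from \eqref{meet}. Since $s$ is small, $\wt\gamma_{x,y}|_{[-s,d(x,y)]}$ is a direct segment from $\wt\gamma_{x,z}(s)$ to $y$. Its length is $d(x,y)+s$, so $H(s,x,y)=0$ and $s=\psi(x,y)$. It arrives at $y$ with the same velocity as $\gamma_{x,y}$. These velocities are the gradients in $y$ of the two distances in $H$, and the metrics agree at $y$. So $\partial_yH(s,x,y)=0$ as well. Hence $\partial_y\psi=-\partial_yH/\partial_sH=0$, and $\psi$ vanishes identically. In terms of the smooth map $F(x)=\wt\gamma_{x,z}(0)$, this says that
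\begin{equation}\label{dist}
\wt d(F(x),y)=d(x,y).
\end{equation}

\smallskip
\emph{Step 3: $F$ is the identity.} Differentiate \eqref{dist} in $x$. The transpose of $\dd F_x$ sends the $\wt g_P$-unit covector $(\partial_x\wt d)(F(x),y)$ to a $g_P$-unit covector. As $y$ varies, the former covectors fill an open subset of the unit sphere. A linear map that preserves length on an open cone is an isometry, so $F^*\wt g_P=g_P$. Thus $F$ is a conformal map of a ball in Euclidean $\R^3$. By Liouville's theorem \cite[Chapter 8]{dC} it is the restriction of a M\"obius transformation, and in particular it is real analytic.

Fix a small $t>0$. For $x$ near $\gamma(t)$ the segment of $\gamma_{x,z}$ from $x$ to $z$ avoids $K$, so it agrees with its companion and $F(x)=x$. By analyticity $F$ is the identity on the whole ball. Therefore $c_P=\wt c_P$ near $x_0$, which contradicts $x_0\in K$.
\end{proof}

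\section{Determination of the shear wavespeed}\label{s:S}

Fix $x\in\Omega$. Take two distinct, nearby, direct slownesses $-p_1,p_3\in\Sigma_P$, and complete $p_1,p_3$ to an admissible triple. Then $Q\ne0$ in \eqref{PSP}. Since $c_P=\wt c_P$, we have $\wt\gamma_1=\gamma_1$ and $\wt\gamma_3=\gamma_3$. During $[t_1,t_3]$ these two $P$-rays meet only at time $0$, because $\gamma_1|_{[t_1,0]}$ and $\gamma_3|_{[0,t_3]}$ are direct. Parts (1) and (2) of Proposition \ref{p:int} now give $\wt\gamma_2(0)=x$ and
\[
\omega_1p_1+\omega_2\wt p_2+\omega_3p_3=0 .
\]
By \eqref{res}, $\wt p_2=p_2$. Taking lengths, we find $\wt c_S(x)=c_S(x)$.

\section{Determination of $\rho$, $\sA$ and $\sB$}\label{s:rho}

Fix $x\in\Omega$. For a linear combination $f$ of the parameters, let $[f]$ be the value of $\rho^{-3/2}f-\wt\rho^{\,-3/2}\wt f$ at $x$. The wavespeeds agree, so Proposition \ref{p:int}(3) applies to every admissible triple. For the triple of Section \ref{s:S}, formula \eqref{PSP} gives
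\[
[\lambda+3\mu+\sA+2\sB]=0 .
\]

Next fix a direct $p_3\in\Sigma_S$, and let $-p_1$ range over the open set of direct slownesses in $\Sigma_P$. The lines through $p_3$ at a given distance $r$ from the origin meet $\Sigma_P$ in at most two circles. So these triples yield at least two values of $r^2$. The affine functions of $r^2$ in \eqref{PSS} are linearly independent, since $c_P\neq c_S$. Therefore
\[
[\lambda+\sB]=0,\qquad[4\mu+\sA]=0 .
\]
Now
\[
2(\lambda+\sB)+(4\mu+\sA)-(\lambda+3\mu+\sA+2\sB)=\lambda+\mu=\rho\,(c_P^2-c_S^2).
\]
Hence $(c_P^2-c_S^2)(\rho^{-1/2}-\wt\rho^{\,-1/2})=0$, that is, $\rho=\wt\rho$ at $x$. The wavespeeds then give $\lambda=\wt\lambda$ and $\mu=\wt\mu$, and the identities above give $\sA=\wt\sA$ and $\sB=\wt\sB$. By continuity these equalities hold in $\Ob$.

\section{Determination of $\sC$}\label{s:C}

For an $S$-beam $v$ we have $\xi\cdot a_0=0$. So its divergence has an expansion $D=\dv v\sim e^{\ii\varphi/h}(D_0+hD_1+\cdots)$ with no term of order $h^{-1}$.

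\begin{lemma}\label{l:div}
On $\vartheta$ we have $(\lambda+\mu)D_0=-\mu\,a_0\cdot\nabla\log(\mu^2/\rho)$.
\end{lemma}

\begin{proof}
Up to terms with at most one derivative on $v$ or on $D$, which are $O(h^{-1})$,
\[
\dv\cP v=\rho\,\partial_t^2D-(\lambda+2\mu)\Delta D+\nabla\rho\cdot\partial_t^2v-2\nabla\mu\cdot\Delta v .
\]
The left side is $O(h^\infty)$. On $\vartheta$ we have $\varphi_t^2=(\mu/\rho)\,\xi\cdot\xi$, so the vanishing of the coefficient of $h^{-2}$ reads
\[
\mu D_0-(\lambda+2\mu)D_0+\frac\mu\rho\,\nabla\rho\cdot a_0-2\nabla\mu\cdot a_0=0.\qedhere
\]
\end{proof}

Let $x\in\Omega$ be a point where $\nabla(\mu^2/\rho)\ne0$, and take an admissible triple with $p_3\in\Sigma_P$. A small rotation of the triple keeps it admissible, so we may assume that $p_2$ is not parallel to $\nabla(\mu^2/\rho)(x)$. Choose $\alpha_2\perp p_2$ with $\alpha_2\cdot\nabla(\mu^2/\rho)(x)\ne0$, and $\alpha_1=p_1$, $\alpha_3=p_3$. By Lemma \ref{l:div}, the beam $v_2$ has $D_0(q)\ne0$.

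Since $\cP=\wt\cP$, we may take $\wt v_j=v_j$ in \eqref{idb}. The two sides then differ only in the last term of \eqref{G}, so
\[
\int_{J\times\Omega}(\sC-\wt\sC)\,(\dv v_1)(\dv v_2)(\dv v_3)=O(h^\infty).
\]
Each of the two $P$-beams contributes a factor $h^{-1}$. By \eqref{lim} the integral converges to
\[
-\kappa\,\omega_1\omega_3\,c_P(x)^{-4}D_0(q)\,(\sC-\wt\sC)(x).
\]
Thus $\sC(x)=\wt\sC(x)$. By continuity $\sC=\wt\sC$ in $\overline{\{\nabla(\mu^2/\rho)\ne0\}}$, and Theorem \ref{main} is proved. \qed

\end{document}
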